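\documentclass[a4paper, 10pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[UKenglish]{babel}
\usepackage[margin=3cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{fact*}{Fact}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem*{remarks*}{Remarks}
\newtheorem{step}{Claim}

\title{Definable representations of $\SL_2(\K)$ as functions on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

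\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Deloro's classification of the irreducible $\SL_2(\K)$-modules of Morley rank at most $4\rk\K$. It uses linear algebra and four textbook facts on ranked groups, and it works in every rank and every characteristic.
\end{abstract}

\section{Introduction}\label{S:Introduction}

The linear representations of $\SL_2(\K)$, viewed as an abstract group, have long been understood.

\begin{fact*}[not used; Steinberg \cite{St}, Borel--Tits {\cite[\S10]{BT}}]
Let $\K$ be an algebraically closed field. Every irreducible, finite-dimensional, $\K$-linear representation of $\SL_2(\K)$ is a tensor product of symmetric powers of the natural representation, each twisted by a field morphism $\K \to \K$.
\end{fact*}

Deloro \cite{D15} conjectured that statements of this kind survive, for all semisimple groups, when linearity is replaced by finiteness of the Morley rank. Both the scalars and the twists should then be definable. He established the following case.

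\begin{theorem*}[Deloro {\cite[\S1.5]{D15}}]
In a universe of finite Morley rank, let $\K$ be an infinite field of characteristic other than $2$ and $3$, and let $G = \SL_2(\K)$. A non-trivial irreducible $G$-module of rank at most $4\rk\K$ carries a definable $\K$-vector space structure which makes it definably isomorphic, as a $\K[G]$-module, to one of
\begin{equation}\label{e:list}
\Nat G, \qquad \Sym^2\Nat G, \qquad \Sym^3\Nat G, \qquad \Nat G\otimes{}^\varphi(\Nat G),
\end{equation}
where $\varphi$ is a definable automorphism of $\K$. (The second module is the adjoint one.)
\end{theorem*}

Ranks up to $2\rk\K$ and $3\rk\K$ had been treated in \cite{D09} and \cite{CD}, and Borovik \cite{Bo} has since proved the conjecture for simple algebraic groups. Our purpose is a simpler proof of the theorem above. We first list what will be taken for granted. The precise statement and a comparison with earlier proofs are in \S\ref{s:theorem}.

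\subsection{Ranked Groups}\label{s:facts}

We work in a ranked universe in the sense of \cite{BN}. Definability allows parameters and quotients. The only results on ranked structures that we need, besides the elementary properties of rank and connectedness, are the following.

\begin{fact}[Macintyre; {\cite[Theorem 8.1]{BN}}]\label{f:Macintyre}
An infinite definable field is algebraically closed.
\end{fact}

A definable vector space over an infinite definable field is finite-dimensional, since its rank is finite. So by Fact \ref{f:Macintyre}, \emph{a definable morphism between infinite definable fields is onto}. Also, for such a field $\K$, the groups $\K_+$ and $\K^\times$ are connected: the connected component of the first is an ideal, and the second is divisible.

\begin{fact}[from Zilber's Indecomposability Theorem; {\cite[Corollary 5.29]{BN}}]\label{f:commutator}
If $H$ is a definable, connected subgroup of a ranked group and $X$ is any subset, then $[H, X]$ is definable and connected.
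\end{fact}

\begin{fact}[Zilber, Nesin; {\cite[Corollary 9.9]{BN}}]\label{f:nilpotent}
The derived subgroup of a connected, soluble, ranked group is nilpotent.
\end{fact}

\begin{fact}[Zilber's Field Theorem; {\cite[Theorem 9.1]{BN}}]\label{f:field}
Let $H$ and $Q$ be infinite, definable, abelian groups, with $H$ acting definably and faithfully on $Q$. Suppose that every proper, definable, $H$-invariant subgroup of $Q$ is finite. Then the subring $\LL$ of $\End(Q)$ generated by $H$ is a definable field, the map $H \to \LL^\times$ is definable, and $Q$ is a definable, one-dimensional $\LL$-vector space.
\end{fact}

\subsection{Ranked Modules}

We keep the conventions of \cite{D15}. For a definable group $H$, an \emph{$H$-module} is an infinite, definable, connected, abelian group $V$ with a definable action of $H$ by automorphisms. It is \emph{irreducible} if $0$ and $V$ are its only definable, connected, invariant subgroups. Equivalently, its proper, definable, invariant subgroups are finite. Non-zero finite invariant subgroups are thus allowed, and we shall have to rule them out.

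The module is \emph{non-trivial} if $H$ does not centralise it. This assumption is plainly necessary, and is implicit in \cite[\S1.5]{D15}. We do not assume faithfulness, so $\PSL_2(\K)$ is covered too.

We write $\Nat G$ for $\K^2$ with the usual action of $G = \SL_2(\K)$. If $S$ is a representation of $G$ and $\varphi$ is an automorphism of $\K$, then in ${}^\varphi S$ a matrix $g$ acts as $\varphi(g)$ does in $S$. \emph{Throughout, $p$ is the characteristic of $\K$ when this is positive, and $p = \infty$ otherwise.}

\subsection{The Result and its Predecessors}\label{s:theorem}

The argument gains nothing from a bound on the rank or a restriction on the characteristic, so we prove the following.

\begin{theorem*}
In a universe of finite Morley rank, let $\K$ be an infinite field, $G = \SL_2(\K)$, and $V$ be a non-trivial irreducible $G$-module. Then there are a definable $\K$-vector space structure on $V$, distinct definable automorphisms $\varphi_1 = \Id, \varphi_2, \dots, \varphi_r$ of $\K$ with $r \geq 1$, and integers $1 \leq n_i < p$, such that
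\[V \simeq \bigotimes_{i = 1}^r {}^{\varphi_i}(\Sym^{n_i}\Nat G)\]
definably, as $\K[G]$-modules. In particular, if $\rk V \leq 4\rk\K$, then $V$ is one of the modules \eqref{e:list}.
\end{theorem*}

We know of two earlier approaches.

\begin{itemize}
\item
The proof in \cite{D15} decomposes $V$ under a torus. This takes a definable Maschke theorem, a theorem comparing three definable fields, and Wagner's work on fields of finite Morley rank. It then bounds the unipotence length and identifies the four modules by separate computations with the relations of $\SL_2$, partly relying on \cite{D16}. The survey \cite{BD} discusses the limits of that method.
\item
Borovik \cite[Theorem 4]{Bo} obtains linearity and a definable tensor decomposition for every simple algebraic group in positive characteristic, acting on an elementary abelian $p$-group with no proper, non-zero, definable invariant subgroup. He studies the enveloping algebras of the finite subgroups of $G$. He then passes from $G(\overline{\F_p})$ to $G$ by a separate theorem on the subgroups lying between the two \cite[Theorem 3]{Bo}.
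\end{itemize}

Both approaches leave characteristic $0$ to another argument \cite[Lemma 1.4]{CD}. Apart from the exclusion of finite invariant subgroups, the removal of the rank bound is therefore Borovik's, and his theorem covers many more groups than ours. What we contribute is the proof, which uses none of these results, nor those of Steinberg and Borel--Tits.

\subsection{On the Method}\label{s:methods}

The whole module is read off a single function $\chi$ on $\K$.

\begin{itemize}
\item
Projecting $V$ onto a smallest quotient $Q$ for the Borel subgroup turns vectors into homogeneous functions $\K^2 \to Q$. If $\chi$ describes the action of the torus on $Q$, then a highest weight vector becomes $(x, y)\mapsto\chi(x)$. Hence $V$ becomes the span of the functions $\chi(\alpha x + \beta y)$. Zilber's Field Theorem makes $Q$ a field, and this span is then a vector space.

The construction is the classical embedding into an induced module \cite[II.2]{Ja}. Highest weight arguments based on the Bruhat decomposition alone are familiar from the Curtis--Richen theory for finite groups \cite{Ri}. Extracting fields from minimal sections for the torus is taken from \cite{CD, D15}. The point here is that the embedding needs no scalars, so it can be used to carry them from one section to all of $V$.
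\item
Unipotent subgroups act nilpotently, so the iterated differences of $\chi$ vanish. A multiplicative map with this property is a product of field morphisms, and these are the twists.

Definability aside, this factorisation is due to Djament, Touz\'e and Vespa \cite[Proposition 10.1]{DTV}, and in degree $2$ to Gr\"uninger \cite{Gr}. We prove the definable version that we need.
\item
The binomial expansion of $\chi(\alpha x + \beta y)$ then displays the tensor product.
\end{itemize}

\section{General Tools}\label{S:Tools}

Two lemmas on fields are proved in \S\ref{s:polynomial} and \S\ref{s:monomials}. Two standard observations on $\SL_2(\K)$-modules follow in \S\ref{s:applied}.

\subsection{Abstract Tools 1: Multiplicative Polynomial Maps}\label{s:polynomial}

For a map $f$ from $\K$ to an abelian group, let $(\Delta_s f)(x) = f(x + s) - f(x)$. These operators commute and satisfy $\Delta_{s + s'} = \Delta_s + \Delta_{s'} + \Delta_s\Delta_{s'}$. Moreover,
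\begin{equation}\label{e:difference}
(\Delta_{s_1}\cdots\Delta_{s_n} f)(0) = \sum_{J\subseteq\{1, \dots, n\}} (-1)^{n - |J|} f\Big(\sum_{j\in J} s_j\Big).
\end{equation}
Call $f$ \emph{polynomial} if for some $n$ all the $n$-fold differences $\Delta_{s_1}\cdots\Delta_{s_n} f$ are zero.

\begin{lemma}[cf.\ {\cite[Proposition 10.1]{DTV}}]\label{l:factorisation}
Let $\K$ and $\LL$ be infinite definable fields. Let $\chi: \K\to\LL$ be definable, multiplicative and polynomial, with $\chi(0) = 0$ and $\chi(1) = 1$. Suppose that the functions $x\mapsto\chi(\alpha x + \beta)$, for $\alpha, \beta\in\K$, span a finite-dimensional $\LL$-vector space. Then $\chi$ is a pointwise product of $d \geq 1$ definable field isomorphisms $\K\to\LL$.
\end{lemma}
\begin{proof}
Let $E$ be the space of additive functions in this span. It is stable under the dilations $(D_\lambda e)(x) = e(\lambda x)$. Since the elements of $E$ are additive, $\lambda\mapsto D_\lambda$ is a unital ring homomorphism $\K\to\End_\LL(E)$. The $D_\lambda$ commute and $\LL$ is algebraically closed, so there is a basis $e_1, \dots, e_m$ of $E$ in which they are all triangular:
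\[D_\lambda e_i \in \psi_i(\lambda) e_i + \sum_{k < i}\LL e_k.\]
Each diagonal entry $\psi_i: \K\to\LL$ is a field morphism. It is definable because the functions $e_k$ are, so it is an isomorphism.

Let $d$ be greatest such that some $d$-fold difference of $\chi$ is not the zero function. As $\chi$ is not constant, $d\geq 1$. The $(d+1)$-fold differences vanish, so $\Delta_{s_1}\cdots\Delta_{s_d}\chi$ is a constant $P(s_1, \dots, s_d)$, and the non-zero function $P$ is additive in each variable. Formula \eqref{e:difference} shows that $P$ belongs to $E$ as a function of each variable separately, and that
\begin{equation}\label{e:homogeneous}
P(\lambda s_1, \dots, \lambda s_d) = \chi(\lambda) P(s_1, \dots, s_d).
\end{equation}

Evaluations at points of $\K$ span the dual of $E$. So in the expansion $P = \sum_i e_i(s_1) P_i(s_2, \dots, s_d)$, each $P_i$ is a linear combination of functions $P(z, s_2, \dots, s_d)$ with $z\in\K$ fixed, and again belongs to $E$ in each variable. By induction, $P$ is a linear combination of the products $e_{i_1}(s_1)\cdots e_{i_d}(s_d)$, which are linearly independent. Take the lexicographically greatest $(i_1, \dots, i_d)$ occurring in $P$, and compare its coefficients on the two sides of \eqref{e:homogeneous}. By triangularity, $\psi_{i_1}(\lambda)\cdots\psi_{i_d}(\lambda) = \chi(\lambda)$.
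\end{proof}

\subsection{Abstract Tools 2: Monomials in Field Morphisms}\label{s:monomials}

Dedekind's lemma says that distinct field morphisms are linearly independent. The following extension is a form of Artin's theorem on algebraic independence \cite[VI, \S12]{La}; see also \cite[Theorem 1.4]{Gr}.

\begin{lemma}\label{l:independence}
Let $\varphi_1, \dots, \varphi_r$ be distinct automorphisms of $\K$. Then the functions $\varphi_1(x)^{j_1}\cdots\varphi_r(x)^{j_r}$, for integers $0\leq j_i < p$, are linearly independent over $\K$.
\end{lemma}
\begin{proof}
Write $\Phi = (\varphi_1, \dots, \varphi_r)$. Suppose that some non-zero $P\in\K[X_1, \dots, X_r]$, of degree $< p$ in each variable, vanishes on $\Phi(\K)$. Choose it of least total degree $d$. Then $d \geq 1$; let $P_d$ be the homogeneous part of degree $d$.

For $y\in\K$, the polynomial $P(X + \Phi(y)) - P(X)$ also vanishes on $\Phi(\K)$. It has degree $< p$ in each variable and total degree $< d$, so it is zero. Its part of degree $d - 1$ is $\sum_i\varphi_i(y)\,\partial P_d/\partial X_i$. Since $y$ is arbitrary, Dedekind's lemma gives $\partial P_d/\partial X_i = 0$ for all $i$. This is impossible, as some $X_i$ occurs in $P_d$ with an exponent strictly between $0$ and $p$.
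\end{proof}

\subsection{Applied Tools: Generation and Nilpotence}\label{s:applied}

\begin{notation}\label{n:G}
From now on $\K$, $G$ and $V$ are as in the Theorem of \S\ref{s:theorem}. Let
\[u_s = \begin{pmatrix} 1 & s\\ 0 & 1\end{pmatrix}, \qquad \bar u_s = \begin{pmatrix} 1 & 0\\ s & 1\end{pmatrix}, \qquad t_\lambda = \begin{pmatrix} \lambda & 0\\ 0 & \lambda^{-1}\end{pmatrix},\]
and let $U$, $\bar U$, $T$ be the corresponding subgroups. Let $F = C_V(G)$, and let $R$ be the subring of $\End(V)$ generated by $G$.
\end{notation}

The groups $U$ and $\bar U$ are conjugate and generate $G$. Since $U$, $\bar U$ and $T$ are connected, so are $B = UT$ and $G$. Each element of $R$ is a definable endomorphism of $V$. We do not need $R$ itself to be definable, and $R$-modules are meant in the ordinary algebraic sense.

\begin{lemma}\label{l:generation}
$F$ is finite, and $Rv = V$ for every $v\in V\setminus F$.
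\end{lemma}
\begin{proof}
$F$ is definable, invariant and proper, hence finite. If $v\notin F$, then $[G, v] = \langle gv - v: g\in G\rangle \leq Rv$ is non-zero and $G$-invariant. By Fact \ref{f:commutator} it is definable and connected, so it equals $V$.
\end{proof}

\begin{lemma}\label{l:nilpotence}
Let $V_0 = V$ and $V_{j+1} = [U, V_j]$. These subgroups are definable, connected and $T$-invariant, and $V_N = 0$ for some $N$. Moreover, $U$ fixes some $a\in V_1\setminus F$.
\end{lemma}
\begin{proof}
The $V_j$ are definable and connected by Fact \ref{f:commutator}, and $T$-invariant since $T$ normalises $U$. The derived subgroup of $B\ltimes V$ contains $U$ and $V_1$, and it is nilpotent by Fact \ref{f:nilpotent}. So the series reaches $0$.

The conjugates of $U$ generate $G$, so $V_1\neq 0$. The last non-zero term of the series is thus an infinite subgroup of $V_1$ centralised by $U$. It is not contained in the finite group $F$.
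\end{proof}

\section{Proof of the Main Theorem}\label{S:Proof}

Fix $N$ and $a$ as in Lemma \ref{l:nilpotence}, so that $V = Ra$. We turn vectors into functions in \S\ref{s:functions}, deduce linearity in \S\ref{s:linear}, and identify the module in \S\ref{s:tensor}.

\subsection{Functions on the Plane}\label{s:functions}

By Lemma \ref{l:nilpotence}, $V_1$ is a proper, definable, connected, $T$-invariant subgroup of $V$.

\begin{notation}\label{n:Q}\
\begin{itemize}
\item
Let $M$ have maximal rank among the proper, definable, connected, $T$-invariant subgroups of $V$ containing $V_1$. Then $Q = V/M$ is an irreducible $T$-module.
\item
Let $\pi: V\to Q$ be the projection. It commutes with $T$. Since $V_1\leq M$, we have $\pi(a) = 0$ and $\pi(uv) = \pi(v)$ for $u\in U$, $v \in V$.
\item
For $\lambda\in\K^\times$, let $\chi(\lambda)\in\End(Q)$ be the action of $t_\lambda^{-1}$. Let $\chi(0) = 0$.
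\item
For $v\in V$, define $f_v: \K^2\to Q$ by $f_v(0, 0) = 0$ and
\[f_v(x, y) = \pi(gv) \quad\text{for any $g\in G$ with bottom row $(x, y)$.}\]
\end{itemize}
\end{notation}

Two elements of $G$ with the same bottom row differ by a left factor in $U$, so $f_v$ is well defined. It depends additively on $v$. If $g$ has bottom row $(x, y)$ and $h \in G$, then $gh$ has bottom row $(x, y)h$, while $t_\lambda^{-1}g$ has bottom row $(\lambda x, \lambda y)$. Therefore
\begin{equation}\label{e:rules}
f_{hv}(x, y) = f_v\big((x, y)h\big) \qquad\text{and}\qquad f_v(\lambda x, \lambda y) = \chi(\lambda) f_v(x, y).
\end{equation}

\begin{proposition}\label{p:weight}
There is $c\in Q\setminus\{0\}$ with $f_a(x, y) = \chi(x)c$ for all $x, y \in \K$. The map $x\mapsto\chi(x)c$ is polynomial, and $T$ does not centralise $Q$.
\end{proposition}
\begin{proof}
Let $c = f_a(1, 0)$. Since $u_s$ fixes $a$, we have $f_a(x, y) = f_a(x, sx + y)$ for all $s$. So for $x\neq 0$ we get $f_a(x, y) = f_a(x, 0) = \chi(x)c$. For $x = 0$ we get $f_a(0, y) = \chi(y) f_a(0, 1) = \chi(y)\pi(a) = 0$, as required. If $c$ were $0$, then $\pi$ would vanish on $Ga$, hence on $Ra = V$. So $c\neq 0$.

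In particular $\chi(x)c = f_a(x, 1) = \pi(\bar u_x a)$. The $N$-fold differences of this function of $x$ are
\[\pi\big(\bar u_x(\bar u_{s_1} - 1)\cdots(\bar u_{s_N} - 1)a\big).\]
They vanish because $V_N = 0$ and $\bar U$ is conjugate to $U$.

Suppose that $T$ centralises $Q$, so that $\chi(x)c = c$ for all $x\neq 0$. Since $\K$ is infinite, we can choose $s_1, \dots, s_N$ successively so that no non-empty subfamily has sum $0$. Then \eqref{e:difference} gives
\[0 = \sum_{J\neq\emptyset}(-1)^{N - |J|}c = (-1)^{N+1}c,\]
a contradiction.
\end{proof}

\subsection{The Linear Structure}\label{s:linear}

As $T$ is connected, $T/C_T(Q)$ is infinite and Fact \ref{f:field} applies to it.

\begin{notation}\label{n:L}\
\begin{itemize}
\item
Let $\LL$ be the definable field generated, as a ring, by $\chi(\K)$ in $\End(Q)$. Since $\chi(\K)$ contains $1$ and is closed under products, it generates $\LL$ as an additive group.
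\item
Identify $\LL$ with $Q$ through $\ell\mapsto\ell c$. Now each $f_v$ takes values in $\LL$, and $f_a(x, y) = \chi(x)$. The map $\chi: \K\to\LL$ is definable, multiplicative and polynomial.
\item
Let $W$ be the $\LL$-span of the functions $(x, y)\mapsto\chi(\alpha x + \beta y)$, for $\alpha, \beta\in\K$. The group $G$ acts $\LL$-linearly on $W$ by $(hf)(x, y) = f((x, y)h)$.
\end{itemize}
\end{notation}

\begin{proposition}\label{p:linear}
$W$ is finite-dimensional, and $v\mapsto f_v$ is a $G$-covariant group isomorphism $V\to W$.
\end{proposition}
\begin{proof}
Covariance is \eqref{e:rules}. We determine the image and the kernel.

\begin{step}\label{st:image}
The image is $W$.
\end{step}
If $g \in G$ has first column $(\alpha, \beta)$, then $f_{ga}(x, y) = \chi(\alpha x + \beta y)$. Every non-zero column occurs, and $V = Ra$. So the image is the additive group generated by the functions $\chi(\alpha x + \beta y)$. This family of functions is stable under multiplication by $\chi(\K)$, which generates $\LL$ additively. Hence the image is $W$.

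\begin{step}\label{st:kernel}
The kernel is $F$, and $W$ is finite-dimensional.
\end{step}
If $v\notin F$, then $\pi$ does not vanish on $Rv = V$, so $f_v\neq 0$. If $v\in F$, then $\pi(v)$ is fixed by $T$, hence by a scalar other than $1$. So $\pi(gv) = \pi(v) = 0$ for all $g$, and $f_v = 0$.

Thus $V/F\simeq W$ is an $\LL$-vector space. It is a definable one, because $f_{v'} = \ell f_v$ is a definable condition on $(\ell, v, v')$. So its dimension $n$ is finite.

\begin{step}\label{st:fixed}
$F = 0$.
\end{step}
The ring $R$ acts $\LL$-linearly on $W\simeq V/F$, which is an infinite simple $R$-module by Lemma \ref{l:generation}. Let $w_1, \dots, w_n$ be a basis of $W$. If $\rho\in R$ kills every $w_i$, then $\rho V\leq F$ is both connected and finite, so $\rho = 0$. Hence $\rho\mapsto(\rho w_1, \dots, \rho w_n)$ embeds the left $R$-module $R$ into $W^n$.

Submodules and quotients of a direct sum of copies of a simple module are again such sums. So $R$ is a direct sum of copies of $W$, and therefore so is every $R$-module. The finite $R$-module $F$ must then be $0$.
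\end{proof}

\subsection{The Tensor Decomposition}\label{s:tensor}

\begin{proof}[Proof of the Theorem]
Restricting the elements of $W$ to the line $y = 1$, we see that the functions $\chi(\alpha x + \beta)$ span a finite-dimensional space. By Lemma \ref{l:factorisation}, $\chi$ is a product of definable field isomorphisms $\K\to\LL$. Take such a product with as few factors as possible. In positive characteristic no factor $\psi$ occurs $p$ times, since $x\mapsto\psi(x)^p$ is itself a definable isomorphism. Hence
\[\chi(x) = \varphi_1(x)^{n_1}\cdots\varphi_r(x)^{n_r}\]
with $r \geq 1$, the $\varphi_i$ distinct, and $1\leq n_i < p$. Identify $\LL$ with $\K$ through $\varphi_1$. The $\varphi_i$ become definable automorphisms of $\K$, with $\varphi_1 = \Id$. By Proposition \ref{p:linear} and its proof, $V$ is now a definable $\K$-vector space, isomorphic to $W$ as a $\K[G]$-module.

Realise $S = \bigotimes_i{}^{\varphi_i}(\Sym^{n_i}\Nat G)$ as the space of polynomials in $X_1, Y_1, \dots, X_r, Y_r$ which are homogeneous of degree $n_i$ in each pair $(X_i, Y_i)$. An element $g \in G$ acts by substituting $(X_i, Y_i)\varphi_i(g)$ for $(X_i, Y_i)$. The monomials $m_j = \prod_i X_i^{j_i}Y_i^{n_i - j_i}$, for $0\leq j_i\leq n_i$, form a basis. Setting $X_i = \varphi_i(x)$ and $Y_i = \varphi_i(y)$ gives a linear, $G$-covariant map $\ev$ from $S$ to the functions on $\K^2$. We show that it is a bijection onto $W$.

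First, the functions $\ev(m_j)(x, 1) = \prod_i\varphi_i(x)^{j_i}$ are linearly independent by Lemma \ref{l:independence}. So $\ev$ is injective.

Next, $\chi(\alpha x + \beta y)$ is the image under $\ev$ of
\[P_{\alpha, \beta} = \prod_i\big(\varphi_i(\alpha)X_i + \varphi_i(\beta)Y_i\big)^{n_i},\]
so it suffices to show that the $P_{\alpha, \beta}$ span $S$. Let $\theta$ be a linear form on $S$ which vanishes on all of them. For every $\alpha\in\K$,
\[0 = \theta(P_{\alpha, 1}) = \sum_j\theta(m_j)\prod_i\binom{n_i}{j_i}\varphi_i(\alpha)^{j_i}.\]
The binomial coefficients are non-zero in $\K$, as $n_i < p$. Lemma \ref{l:independence} gives $\theta(m_j) = 0$ for all $j$, so $\theta = 0$.

Thus $V\simeq W\simeq S$ as $\K[G]$-modules. The resulting isomorphism $V\to S$ is definable, since its graph is $\{(v, P): \forall x\,\forall y\ f_v(x, y) = \ev(P)(x, y)\}$.

Finally, $\rk V = \rk\K\cdot\prod_i(n_i + 1)$. If $\rk V\leq 4\rk\K$, then either $r = 1$ and $n_1\in\{1, 2, 3\}$, or $r = 2$ and $n_1 = n_2 = 1$. These are the four modules \eqref{e:list}.
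\end{proof}

\begin{remarks*}\
\begin{itemize}
\item
In the characteristics left aside in \cite{D15}, the condition $n_i < p$ only shortens the list \eqref{e:list}. The third module drops out when $p = 3$, and the second and third drop out when $p = 2$.
\item
In characteristic $0$, a definable automorphism of $\K$ has an infinite, definable field of fixed points, so it is the identity by \S\ref{s:facts}. Then $r = 1$, and $V$ is a symmetric power of $\Nat G$.
\item
The formula for $f_a$ in Proposition \ref{p:weight} rests on $\SL_2(\K)$ having only two Bruhat cells, here $x = 0$ and $x\neq 0$. We make no claim about groups of higher Lie rank, for which the reference is \cite{Bo}.
\end{itemize}
\end{remarks*}

\begin{thebibliography}{99}

\bibitem{BT}
A.~Borel and J.~Tits.
Homomorphismes ``abstraits'' de groupes alg\'ebriques simples.
\emph{Ann. of Math. (2)}, 97:499--571, 1973.

\bibitem{Bo}
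A.~Borovik.
Finite group actions on abelian groups of finite Morley rank.
\emph{Model Theory}, 3(2):539--569, 2024. Numbering as in arXiv:2008.00604.

\bibitem{BD}
A.~Borovik and A.~Deloro.
Binding groups, permutation groups and modules of finite Morley rank.
arXiv:1909.02813, 2019.

\bibitem{BN}
A.~Borovik and A.~Nesin.
\emph{Groups of Finite Morley Rank}.
Oxford Logic Guides 26. Oxford University Press, 1994.

\bibitem{CD}
G.~Cherlin and A.~Deloro.
Small representations of $\SL_2$ in the finite Morley rank category.
\emph{J. Symb. Log.}, 77(3):919--933, 2012.

\bibitem{D09}
A.~Deloro.
Actions of groups of finite Morley rank on small abelian groups.
\emph{Bull. Symb. Log.}, 15(1):70--90, 2009.

\bibitem{D15}
A.~Deloro.
For a study of definable representations of algebraic groups.
arXiv:1510.06302, 2015.

\bibitem{D16}
A.~Deloro.
Symmetric powers of $\Nat\SL(2, \K)$.
\emph{J. Group Theory}, 19, 2016. arXiv:1505.00163.

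\bibitem{DTV}
A.~Djament, A.~Touz\'e and C.~Vespa.
D\'ecompositions \`a la Steinberg sur une cat\'egorie additive.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 56, 2023. arXiv:1904.09190.

\bibitem{Gr}
M.~Gr\"uninger.
Multiplicative quadratic maps.
arXiv:1401.7265, 2014.

\bibitem{Ja}
J.~C.~Jantzen.
\emph{Representations of Algebraic Groups}.
Second edition. American Mathematical Society, 2003.

\bibitem{La}
S.~Lang.
\emph{Algebra}.
Revised third edition. Springer, 2002.

\bibitem{Ri}
F.~Richen.
Modular representations of split $BN$ pairs.
\emph{Trans. Amer. Math. Soc.}, 140:435--460, 1969.

\bibitem{St}
R.~Steinberg.
Representations of algebraic groups.
\emph{Nagoya Math. J.}, 22:33--56, 1963.

\end{thebibliography}

\end{document}
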